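\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\dP}{\mathbb P}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\TVD}{\Delta_{\mathrm{TV}}}
\newcommand{\iu}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\sq}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}

\title{On Approximating Total Variation Distance\\ in Deterministic Near-Linear Time}
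\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The total variation (TV) distance between two product distributions over $[q]^n$ is hard to compute exactly, but it can be approximated with relative error $\eps$. Up to logarithmic factors, the best known running times are $qn^2/\eps$ for deterministic algorithms (Feng, Liu and Liu 2024) and $qn+n/\eps^2$ for randomized ones (Anand, Benford and Guo 2026). We give a \emph{deterministic} algorithm that runs in time $O\bigl((qn+1/\eps)\operatorname{polylog}(1/\eps)\bigr)$. For fixed $q$ we also obtain time $(n+\eps^{-1/2})\,\eps^{-o(1)}$.

The algorithms use the characteristic function of the log-likelihood ratio and have two ingredients.
1) For any two distributions, about $\eps^{-1/2}$ adaptively chosen values of this function per scale suffice to approximate the TV distance.
2) For product distributions, a whole arithmetic progression of values can be approximated, well enough on average, in near-linear time.

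For two $n$-step Markov chains at distance $\Delta$, the first ingredient gives deterministic time $q^2n\,\eps^{-1/2-o(1)}\log(2/\Delta)$. It also applies to graphical models of bounded treewidth.
\end{abstract}

\section{Introduction}

For distributions $\dP,\dQ$ on a finite set $\Omega$, the \emph{total variation distance}
\[
  \Delta=\TVD(\dP,\dQ):=\frac12\sum_{\omega\in\Omega}|\dP(\omega)-\dQ(\omega)|
\]
is the largest advantage with which a single sample can tell them apart. We consider the problem of approximating $\Delta$ with relative error $\eps$ when $\Omega=[q]^n$ and the two distributions have short descriptions.

The basic case is that of product distributions, given by their marginals. Bhattacharyya, Gayen, Meel, Myrisiotis, Pavan and Vinodchandran~\cite{BGM23} showed that exact computation is $\#\mathbf P$-complete already for $q=2$. Feng, Guo, Jerrum and Wang~\cite{FGJW23} found a randomized approximation algorithm with failure probability $\delta$ and running time $O(qn^2\eps^{-2}\log\frac1\delta)$. Feng, Liu and Liu~\cite{FLL24} then gave a deterministic algorithm with running time
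\[
  O\Bigl(\frac{qn^2}{\eps}\log q\,\log\frac{n}{\eps\Delta}\Bigr).
\]
Recently, Anand, Benford and Guo~\cite{ABG26} lowered the randomized running time to $O(qn\eps^{-2}\log\frac1\delta)$, or alternatively $O(qn\log q+n\eps^{-2}\log q\log\frac1\delta)$. They also showed that time $\Omega(qn)$ is necessary.

The deterministic bound has thus remained quadratic in $n$. Moreover, each of these bounds, randomized or not, multiplies $n$ by at least $1/\eps$. Our main theorem shows that neither cost is needed.

\begin{quote}
\textbf{Theorem~\ref{thm:product}} (Product distributions)
\it
From two product distributions over $[q]^n$ and $\eps\in(0,\frac12]$, one can deterministically compute $\widehat\Delta\in[(1-\eps)\Delta,\Delta]$ within each of the following time bounds:
\begin{itemize}
\setlength\itemsep{0pt}
\item[\rm(a)] $O\bigl((qn+\eps^{-1})\log^c(1/\eps)\bigr)$, where $c$ is an absolute constant;
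\item[\rm(b)] $O\bigl(n(q+\eps^{-1/2})\,\eps^{-o(1)}\bigr)$;
\item[\rm(c)] $O\bigl((n+\eps^{-1/2})\,\eps^{-o(1)}\bigr)$, if $q$ is fixed.
\end{itemize}
\end{quote}

Throughout, $\eps^{-o(1)}$ stands for $\exp\bigl(O(\sqrt{\log(1/\eps)\log\log(1/\eps)})\bigr)$ as $\eps\to0$. None of the bounds involves $\log n$ or $\Delta$, so for constant $\eps$ the running time is the optimal $O(qn)$. For $q=2$ and $\eps=1/n$, the bounds of \cite{FLL24} and \cite{ABG26} are both at least $n^3$, whereas (a) is $n\operatorname{polylog}n$. For $\eps=1/n^2$ they are at least $n^4$ and $n^5$, whereas (c) is $n^{1+o(1)}$.

As in \cite{FLL24,ABG26}, time is the number of operations on real numbers. Unlike those two papers, and like \cite{LY26}, we also use elementary functions at unit cost. We do not analyze bit complexity.

Feng, Liu and Liu also treated the trajectories of two $n$-step Markov chains on $[q]$, in time $O(\frac{q^2n^2}{\eps}\log q\log\frac n{\eps\Delta})$. We halve the exponents of both $n$ and $1/\eps$, the latter up to $o(1)$.

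\begin{quote}
\textbf{Theorem~\ref{thm:markov}} (Markov chains)
\it
From two $n$-step Markov chains on $[q]$ at distance $\Delta>0$ and $\eps\in(0,\frac12]$, one can deterministically compute $\widehat\Delta\in[(1-\eps)\Delta,\Delta]$ in time $O\bigl(q^2n\,\eps^{-1/2-o(1)}\log\frac2\Delta\bigr)$.
\end{quote}

The same proof covers Bayesian networks and Markov random fields of bounded treewidth (Corollary~\ref{cor:tw}). For this class it answers the question in \cite{FLL24} about deterministic algorithms for more general graphical models.

\subsection{Technical Overview}

The algorithm of \cite{FLL24} stores a compressed version of the distribution of the likelihood ratio, and compresses it again after each coordinate. We work with a Fourier transform instead. Let $S=\frac12\ln(\dP/\dQ)$, evaluated at a sample from the normalized geometric mean $\sqrt{\dP\dQ}/\rho$. Then
\[
  \Delta=1-\rho+\rho\E[1-e^{-|S|}]\qquad\text{and}\qquad \rho\E|S|\le\Delta .
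\]
It therefore suffices to find $\E[1-e^{-|S|}]$ with error $\eps\E|S|$. The characteristic function $\E e^{\iu tS}$ factorizes in the same way as $\dP$ and $\dQ$, so any single value of it is easy to compute. Two questions remain.

\emph{How many values are needed?}
We write $1-e^{-|x|}$ as a mixture of the functions $1-e^{-T^2x^2}$, in which the scale $T$ has weight at most about $1/T$. If $e^{-y^2}$ is replaced by its periodization with period $m$, then about $m$ frequencies suffice. The price is an aliasing error, caused by the mass of $TS$ near nonzero multiples of $m$. The period $m=1/\eps$ is always good enough. But most periods near $\eps^{-1/2}$ should also be good, since a typical one catches only about a $1/m$ fraction of the tail of $TS$. We construct such a period one prime factor at a time, guided by a potential that can itself be read off the characteristic function.

\emph{How quickly can they be computed?}
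For product distributions, $S$ is a sum of independent variables. The characteristic functions of variables with short ranges vary slowly, so they can be multiplied along a binary tree at a cost proportional to the total range. Rare large values would make this range too long. We remove them and put them back as independent Poisson jumps, all of which can be handled by one non-uniform Fourier transform. This changes the characteristic function noticeably only where its modulus is not small, and an anti-concentration estimate shows that there are few such frequencies. The result is bound (a). For fixed $q$, a computation with power sums is accurate at every frequency. It can therefore be combined with the short periods, which gives (c).

\subsection{Related Works and Open Problems}

Fourier transforms of the log-likelihood ratio are a standard tool for composition in differential privacy \cite{KJH20,GLW21,ZDW22}, and \cite{GKKM22} combines them with a recursive discretization. The guarantees there are additive. Li and Yang~\cite{LY26} use characteristic functions to approximate the TV distance between spin systems deterministically. They query $O(n/\eps)$ fixed frequencies, and obtain relative error from bounds on the external fields. A constant-factor formula for product distributions is given in \cite{AKVZ26}, and a randomized algorithm for Bayesian networks of bounded treewidth in \cite{BGM24}. Mixtures are treated in \cite{BCFM26} and, deterministically, by Fu~\cite{Fu26}, who also covers latent-tree Ising models. Our method does not apply to these models, because their geometric means do not factorize.

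Several of our tools are borrowed. Choosing a modulus prime by prime is a derandomization technique of Chan and Lewenstein~\cite{CL15}, developed further in \cite{FKP24,FJX25}. What we add is the weighted potential that leads to the exponent $1/2$. Compound Poisson approximation after centering at a truncated mean goes back to Kolmogorov and Le~Cam~\cite{LeC65}. Claim~\ref{cl:anti} is a discrete version of Esseen's proof of the Kolmogorov--Rogozin inequality~\cite{Ess66}. The scale in Lemma~\ref{lem:norm} is essentially Klass's $K$-function~\cite{Kla80}. Computing a product through its logarithm is the idea behind the Subset Sum algorithm of Jin and Wu~\cite{JW19}, and the estimate that makes our series converge is the usual one for regularized determinants~\cite{Sim05}.

We do not know whether time $(qn+\eps^{-1/2})\eps^{-o(1)}$ is possible for unbounded $q$, or whether the exponent $1/2$ can be lowered.

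\section{Notations}

We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and $\iu$ for the imaginary unit. For real $x$ let
\[
  f(x):=1-e^{-|x|},\qquad \sq{x}:=\min(1,x^2),\qquad \kappa(x):=\min(|x|,x^2).
\]
We will use that $1-\cos x\ge x^2/3$ for $|x|\le2$, and that $|e^z-1-z|\le|z|^2/2$ for $\re z\le0$.

Random variables take finitely many values, and $X'$ denotes an independent copy of $X$. Let $\phi_X(t):=\E e^{\iu tX}$ and
\begin{equation}\label{eq:psi}
  \psi_X(t):=1-|\phi_X(t)|^2=\E|e^{\iu tX}-\phi_X(t)|^2=\E[1-\cos t(X-X')].
\end{equation}
Since $\kappa(x-y)\le4\kappa(x)+4\kappa(y)$, we have
\begin{equation}\label{eq:kappa}
  \E\kappa(X-X')\le 8\E\kappa(X).
\end{equation}
A \emph{progression} of length $N$ is a sequence of reals $t_0+j\tau$ with $0\le j<N$.

The \emph{working accuracy} $\gamma$ is a power of $1/4$ that is below a sufficiently small absolute constant. We put $L:=\lceil\ln(1/\gamma)\rceil$ and $M:=\gamma^{-1/2}$. The notation $\tO(\cdot)$ hides powers of $L$ only. Each algorithm computes a number $\Delta'$ with
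\begin{equation}\label{eq:goal}
  |\Delta'-\Delta|\le\tO(\gamma)\,\Delta .
\end{equation}
A suitable choice $\gamma=\eps/\operatorname{polylog}(1/\eps)$ makes this error at most $\eps\Delta/2$. Then $\widehat\Delta:=\Delta'/(1+\eps/2)$ lies in $[(1-\eps)\Delta,\Delta]$.

Arithmetic, comparisons, square roots, $\exp$, $\ln$, $\sin$ and $\cos$ have unit cost. We round a real number to an integer only when its magnitude is $\gamma^{-O(1)}$, so rounding can be done by binary search in $O(L)$ steps.

\section{Log-Likelihood Ratio as a Random Variable}

Let $\rho:=\sum_\omega\sqrt{\dP(\omega)\dQ(\omega)}$. If $\rho=0$ then $\Delta=1$, and if $\rho=1$ then $\Delta=0$. The algorithms test for these cases first, so we assume $0<\rho<1$.

\begin{definition}[Log-ratio]
The \emph{log-ratio} of $(\dP,\dQ)$ is $S:=\frac12\ln\frac{\dP(\omega)}{\dQ(\omega)}$, where $\omega$ is drawn with probability $\sqrt{\dP(\omega)\dQ(\omega)}/\rho$.
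\end{definition}

\begin{proposition}\label{prop:ratio}
We have $\Delta=1-\rho+\rho\E f(S)$, \ $\rho\E|S|\le\Delta$, \ and \ $\Delta^2/2\le1-\rho\le\Delta$.
\end{proposition}

\begin{proof}
On the common support of $\dP$ and $\dQ$,
\[
  \min(\dP,\dQ)=\sqrt{\dP\dQ}\,e^{-|S|},\qquad \tfrac12|\dP-\dQ|=\sqrt{\dP\dQ}\,\sinh|S|\ge\sqrt{\dP\dQ}\,|S|.
\]
Summing, and using $\Delta=1-\sum\min(\dP,\dQ)$, gives the first two statements and $1-\rho\le\Delta$. Cauchy--Schwarz applied to $|\sqrt\dP-\sqrt\dQ|\,(\sqrt\dP+\sqrt\dQ)$ gives $\Delta^2\le1-\rho^2\le2(1-\rho)$.
\end{proof}

\subsection{Gaussian Scales}

We next write $f$ as a sum of Gaussians by a standard quadrature (compare \cite{BM10}). A \emph{scale} is a number $T=e^{j/L}$ with $j\in\dZ$, and sums over $T$ range over scales. Define
\[
  w_T:=\frac{e^{-1/(4T^2)}}{\sqrt\pi\,LT}\le\frac1{LT},\qquad \cG(Z):=\E\bigl[1-e^{-Z^2}\bigr].
\]
For $a>0$ and real $x$,
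\begin{equation}\label{eq:geo}
  \sum_{T\ge a}\frac1{LT}\le\frac2a,\qquad \sum_{T\le a}\frac TL\le2a,\qquad \sum_T\frac{\sq{Tx}}{LT}\le4|x|.
\end{equation}
The first two sums are geometric series, and the third splits into them at $a=1/|x|$.

\begin{lemma}\label{lem:scales}
Every real random variable $Y$ satisfies $\bigl|\E f(Y)-\sum_Tw_T\,\cG(TY)\bigr|\lesssim\gamma\E|Y|$.
\end{lemma}

\begin{proof}
We use the following bound for the trapezoidal rule \cite[Theorem 5.1]{TW14}. Suppose that $g$ is analytic in the strip $|\operatorname{Im}s|<a$, tends to $0$ uniformly as $|s|\to\infty$ in the strip, and satisfies $\int|g|\le K$ on every horizontal line of the strip. Then $|h\sum_{j\in\dZ}g(jh)-\int_{\mathbb R}g|\le2K/(e^{2\pi a/h}-1)$ for all $h>0$.

Fix $x\neq0$. The identity $e^{-|x|}=\pi^{-1/2}\int_0^\infty T^{-2}e^{-1/(4T^2)}e^{-T^2x^2}dT$ gives $f(x)=\int_{\mathbb R}g$, where
\[
  g(s):=\pi^{-1/2}e^{-s}\exp(-e^{-2s}/4)\bigl(1-\exp(-e^{2s}x^2)\bigr).
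\]
For $|\operatorname{Im}s|<\pi/4$, the numbers $e^{\pm2s}$ have positive real part. Hence $|g(s)|\le e^{-u}\min(2,e^{2u}x^2)$ with $u=\re s$, and we may take $K=3|x|$. With $h=1/L$ we get $|f(x)-\sum_Tw_T(1-e^{-T^2x^2})|\lesssim\gamma|x|$. This also holds for $x=0$. Now take expectations.
\end{proof}

\section{Sparsify the Frequencies}

This section estimates $\cG(Z)$ from few values of $\phi_Z$. The error is expressed through
\[
  \cE(y):=\gamma\sq{y}+\sqrt\gamma\,\sq{\sqrt\gamma\,y}+\sq{\gamma y}.
\]
Such an error is affordable at all scales together, because \eqref{eq:geo} gives
\begin{equation}\label{eq:budget}
  \sum_Tw_T\,\cE(Tx)\le12\gamma|x|.
\end{equation}

\begin{lemma}[Frequency sparsification]\label{lem:sparse}
Let $Z$ be a real random variable, and suppose that $\phi_Z$ can be queried with additive error $\xi\ge0$. Algorithm~\ref{alg:period} estimates $\cG(Z)$ with error $O\bigl(L(\E\cE(Z)+\xi)\bigr)$. Its queries form $\gamma^{-o(1)}$ progressions, each of length at most $\gamma^{-1/2-o(1)}$, and its remaining work takes time $\gamma^{-1/2-o(1)}$.
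\end{lemma}

For an integer $m\ge1$, Poisson summation gives
\[
  \theta_m(y):=\sum_{a\in m\dZ}e^{-(y-a)^2}=\sum_{j\in\dZ}g_{m,j}\cos\frac{2\pi jy}m,
  \qquad g_{m,j}:=\frac{\sqrt\pi}{m}e^{-\pi^2j^2/m^2}.
\]
Note that $\theta_m(y)\le\sum_jg_{m,j}=\theta_m(0)\le\theta_1(0)<2$. Define
\[
  \alpha_m(y):=\theta_m(y)-e^{-y^2},\qquad
  \bar\theta_m(y):=\sum_{|j|\le Lm}g_{m,j}\cos\frac{2\pi jy}m,\qquad
  F_m(y):=\bar\theta_m(0)-\bar\theta_m(y).
\]
The \emph{alias} $\alpha_m$ takes values in $[0,2]$. The number $\E F_m(Z)$ can be computed from the values of $\phi_Z$ on one progression, and it is our estimate of $\cG(Z)$.

\begin{claim}\label{cl:alias}
For all $m\ge1$ we have $|\bar\theta_m-\theta_m|\lesssim\gamma$. For $m\ge M$,
\[
  \bigl|F_m(y)-(1-e^{-y^2})\bigr|\le\alpha_m(y)\,\one[|y|>m/2]+O(\gamma\sq y).
\]
\end{claim}

\begin{proof}
We have $\sum_{|j|>Lm}g_{m,j}(j/m)^2\lesssim\int_L^\infty u^2e^{-\pi^2u^2}du\lesssim\gamma$, which implies the first statement. For these $j$ we also have $1-\cos(2\pi jy/m)\lesssim(j/m)^2\sq y$. Therefore
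\[
  F_m(y)=\theta_m(0)-\theta_m(y)+O(\gamma\sq y)=1-e^{-y^2}+\alpha_m(0)-\alpha_m(y)+O(\gamma\sq y).
\]
If $|y|\le m/2$, then $|y-a|\ge|a|/2$ for every nonzero $a\in m\dZ$. On this interval, $\alpha_m$ and $|\alpha_m''|$ are thus $O(\sum_{a}e^{-a^2/8})=O(m^{-2})=O(\gamma)$. As $\alpha_m$ is even, it follows that $|\alpha_m(0)-\alpha_m(y)|\lesssim\gamma\sq y$ there. If $|y|>m/2$, then $\sq y=1$ and we use $\alpha_m(0)\lesssim\gamma$.
\end{proof}

In particular, the long period $m=1/\gamma$ works for every $Z$:
\begin{equation}\label{eq:long}
  |\E F_{1/\gamma}(Z)-\cG(Z)|\lesssim\E\cE(Z).
\end{equation}
To find a period close to $M$, we minimize the aliased mass, discounting the values $|Z|\ll M$ that the final period cannot catch. The discount is the trigonometric sum
\[
  W(y):=\sum_{b=0}^{\log_2M}\Bigl(1-\cos\frac{y}{2^bM}\Bigr).
\]
It satisfies
\begin{equation}\label{eq:W}
  0\le W(y)\lesssim L\sq{y/M}\quad\text{for all }y,\qquad W(y)\ge\tfrac19\quad\text{for }M/2\le|y|\le1/\gamma.
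\end{equation}
The lower bound holds because in this range some $b$ has $|y|/(2^bM)\in[\frac12,1]$.

\begin{algorithm}[ht]
\caption{Estimate $\cG(Z)$ with an adaptively chosen period}\label{alg:period}
\KwIn{query access to $\phi_Z$}
Let $s\gets\lceil\sqrt{L/\ln L}\,\rceil$ and $m\gets1$\;
Let $\cP$ consist of the first $\lceil3LM^{1/s}\rceil$ primes larger than $M^{1/s}$\;
\For{$s$ rounds}{
  For each $p\in\cP$, estimate $\E[W(Z)\bar\theta_{mp}(Z)]$ from $\phi_Z$\;
  Let $m\gets mp$, where $p$ has the smallest estimate (real part)\;
}
\Return the real part of the estimate of $\E F_m(Z)$ obtained from $\phi_Z$\;
\end{algorithm}

\subsection{Proof of the Frequency Sparsification Lemma}

By Chebyshev's bound, the primes in $\cP$ are $O(L^2M^{1/s})$. Every period considered is therefore at most $M\cdot O(L^2)^s$, and the final period is at least $M$. Both $M^{1/s}$ and $O(L^2)^s$ are $\exp(O(\sqrt{L\ln L}))=\gamma^{-o(1)}$. When $W\bar\theta_m$ is expanded into exponentials, its frequencies are $2\pi j/m$ and $2\pi j/m\pm2^{-b}/M$ with $|j|\le Lm$. These form $O(L)$ progressions of length $2Lm+1$. This proves the bounds on queries and time.

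For the error, define
\[
  \Phi(m):=\E[W(Z)\alpha_m(Z)],\qquad \eta:=L\bigl(\gamma\E\sq Z+\E\sq{\gamma Z}+\xi\bigr).
\]
The absolute values of the coefficients of $W\bar\theta_m$ sum to $O(L)$. By Claim~\ref{cl:alias} and \eqref{eq:W}, the estimate computed for $p$ equals
\[
  \Phi(mp)+\E\bigl[W(Z)e^{-Z^2}\bigr]+O(\eta).
\]
The middle term does not depend on $p$. Hence the chosen prime minimizes $\Phi(mp)$ up to $O(\eta)$.

\begin{claim}
For every $m\ge1$, the average of $\Phi(mp)$ over $p\in\cP$ is at most $M^{-1/s}\Phi(m)+O(\eta)$.
\end{claim}

\begin{proof}
We have
\[
  \frac1{|\cP|}\sum_{p\in\cP}\alpha_{mp}(y)=\sum_{a\in m\dZ\setminus\{0\}}\frac{|\{p\in\cP: p\text{ divides }a/m\}|}{|\cP|}\,e^{-(y-a)^2}.
\]
If $0<|a|\le2/\gamma$, then $a/m$ has at most $\log_2(2/\gamma)\le3L$ prime factors, so the fraction is at most $M^{-1/s}$. The terms with $|a|>2/\gamma$ sum to $O(\gamma)$ if $|y|\le1/\gamma$, and to at most $2=2\sq{\gamma y}$ otherwise. The left side is thus at most $M^{-1/s}\alpha_m(y)+O(\gamma)+2\sq{\gamma y}$. Multiply by $W(y)$, take expectations, and use \eqref{eq:W}.
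\end{proof}

Since $\gamma$ is small, $M^{-1/s}\le\frac12$. After $s$ rounds the period $m$ therefore satisfies
\[
  \Phi(m)\le\frac{\Phi(1)}M+O(\eta)\lesssim\frac LM\E\sq{Z/M}+\eta=L\bigl(\E\cE(Z)+\xi\bigr).
\]
As $m\ge M$, the lower bound in \eqref{eq:W} gives
\[
  \E\bigl[\alpha_m(Z)\one[|Z|>m/2]\bigr]\le9\Phi(m)+2\E\sq{\gamma Z}.
\]
The output is within $O(\xi)$ of $\E F_m(Z)$, so Claim~\ref{cl:alias} completes the proof of Lemma~\ref{lem:sparse}. \qed

\section{Approximate TV Distance between Product Distributions}

Let $\dP=\dP_1\times\dots\times\dP_n$ and $\dQ=\dQ_1\times\dots\times\dQ_n$. Then $\rho$ is the product of the corresponding quantities for the pairs $(\dP_k,\dQ_k)$. Also $S=S_1+\dots+S_n$, where the $S_k$ are the log-ratios of these pairs. They are independent and take at most $q$ values each. All of this is computed in time $O(qn)$. If $S$ is constant, then Proposition~\ref{prop:ratio} gives $\Delta$ exactly, so we assume that it is not.

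\begin{theorem}\label{thm:product}
For product distributions over $[q]^n$ and $\eps\in(0,\frac12]$, Algorithm~\ref{alg:product} deterministically computes $\widehat\Delta\in[(1-\eps)\Delta,\Delta]$. It can be implemented in time
{\rm(a)}~$O((qn+\eps^{-1})\log^c(1/\eps))$ for an absolute constant $c$, in time
{\rm(b)}~$O(n(q+\eps^{-1/2})\eps^{-o(1)})$, and, for fixed $q$, in time
{\rm(c)}~$O((n+\eps^{-1/2})\eps^{-o(1)})$.
\end{theorem}

The algorithm first rescales $S$ and accounts for its very large values separately. This is what removes $\log n$ and $\log(1/\Delta)$ from the running time. The proof of the following lemma is in Appendix~\ref{app}.

\begin{lemma}[Normalization]\label{lem:norm}
In time $O(qn)$ one can compute numbers $\sigma>0$, $b$, $x_0$ and the laws of independent variables $X_1,\dots,X_n$, with at most $q$ values each, such that $X:=x_0+\sum_kX_k$ satisfies
\begin{gather*}
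  \sigma\lesssim\E|S|,\qquad |\E f(S)-b-\E f(\sigma X)|\le10\gamma\sigma,\\
  |X_k|\le1/\gamma,\qquad \textstyle\sum_k\E\kappa(X_k)\le1,\qquad \E|X|\le4,\qquad \E X^2\lesssim1/\gamma.
\end{gather*}
\end{lemma}

\begin{algorithm}[ht]
\caption{TV distance of two product distributions}\label{alg:product}
\KwIn{the marginals of $\dP$ and $\dQ$, and $\eps$}
Compute $\rho$, and compute $\sigma,b,X$ by Lemma~\ref{lem:norm}\;
\For{each scale $T$ with $\gamma^2\le\sigma T\le1/\gamma$}{
  Compute an estimate $\widehat\cG_T$ of $\cG(\sigma TX)$: in version (a) use the period $1/\gamma$ and Lemma~\ref{lem:avg}; in versions (b) and (c) use Algorithm~\ref{alg:period} and Lemma~\ref{lem:point}\;
}
Let $\Delta'\gets1-\rho+\rho\bigl(b+\sum_Tw_T\widehat\cG_T\bigr)$\;
\Return $\widehat\Delta=\Delta'/(1+\eps/2)$\;
\end{algorithm}

The values of $\phi_X$ are supplied by two lemmas, which are proved in Sections~\ref{sec:avg} and~\ref{sec:point}. In both, $X$ is the variable from Lemma~\ref{lem:norm}.

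\begin{lemma}[Evaluation on average]\label{lem:avg}
Let $N=L/\gamma$ and $\gamma^3\le\tau\le2\pi$. In time $\tO(qn+N)$ one can compute $\widehat\phi_1,\dots,\widehat\phi_N$ with $\frac1N\sum_{j=1}^N|\widehat\phi_j-\phi_X(j\tau)|\lesssim\tau$.
\end{lemma}

\begin{lemma}[Pointwise evaluation]\label{lem:point}
Let $n,N\le1/\gamma$. All values of $\phi_X$ on a progression of length $N$ can be computed with error $\gamma^3$ in time $\tO(n(q+N))$. For fixed $q$, time $(n+N)L^{O(q)}$ suffices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
If $n>1/\gamma$, then bound (a) is $\tO(qn)$ and implies the other two. In versions (b) and (c) we may therefore assume $n\le1/\gamma$.

There are $O(L^2)$ scales in the loop. Fix one of them and put $Z=\sigma TX$. We claim that in each version
\begin{equation}\label{eq:onescale}
  |\widehat\cG_T-\cG(Z)|\lesssim L\bigl(\E\cE(Z)+\gamma\sigma T\bigr).
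\end{equation}
In version (a), let $\tau=2\pi\gamma\sigma T\in[\gamma^3,2\pi]$ and $N=L/\gamma$. Then
\[
  \E F_{1/\gamma}(Z)=2\sum_{j=1}^Ng_{1/\gamma,j}\bigl(1-\re\phi_X(j\tau)\bigr),
\]
and $\widehat\cG_T$ is this expression with $\widehat\phi_j$ in place of $\phi_X(j\tau)$. Since $g_{1/\gamma,j}\lesssim\gamma$, the substitution costs $O(\gamma N\tau)=O(L\tau)$. Together with \eqref{eq:long}, this gives \eqref{eq:onescale} in time $\tO(qn+1/\gamma)$.

In versions (b) and (c), \eqref{eq:onescale} follows from Lemma~\ref{lem:sparse} with $\xi=\gamma^3\le\gamma\sigma T$. Lemma~\ref{lem:point} is called $\gamma^{-o(1)}$ times with $N\le\gamma^{-1/2-o(1)}\le1/\gamma$, which gives the stated running times.

By \eqref{eq:geo}, the omitted scales contribute to $\sum_Tw_T\cG(\sigma TX)$ at most
\[
  \sum_{T<\gamma^2/\sigma}\frac TL\,\sigma^2\E X^2+\sum_{T>1/(\gamma\sigma)}\frac1{LT}\lesssim\gamma\sigma .
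\]
By \eqref{eq:budget} and $\E|X|\le4$, the errors \eqref{eq:onescale}, weighted by $w_T\le1/(LT)$, sum to $O(L^2\gamma\sigma)$. Lemmas~\ref{lem:scales} and~\ref{lem:norm} add another $O(\gamma\sigma)$. So Proposition~\ref{prop:ratio} yields
\[
  |\Delta'-\Delta|\lesssim L^2\gamma\rho\sigma\lesssim L^2\gamma\rho\E|S|\le L^2\gamma\Delta,
\]
which is \eqref{eq:goal}.
\end{proof}

The evaluation lemmas use two numerical routines, whose proofs are in Appendix~\ref{app}. The first is the non-uniform fast Fourier transform \cite{DR93,AD96}.

\begin{lemma}\label{lem:nufft}
A sum $\sum_{a=1}^Ac_ae^{\iu tx_a}$ with real $x_a$ can be evaluated on a progression of length $N$, with error $\xi\sum_a|c_a|$ for $0<\xi\le\frac12$, using $A$ roundings and $O((A+N\log2N)\log(1/\xi))$ other operations.
\end{lemma}

\begin{lemma}\label{lem:tree}
Let $C_1,\dots,C_h$ take at most $q$ values each, with $|C_k|\le r_k$ and $r_k\ge1/\Theta$. Suppose that $R:=\Theta\sum_kr_k$ is at most $\gamma^{-7}$. Then $\prod_k\phi_{C_k}$ can be evaluated at $N$ given points of $[0,\Theta]$ with error $\gamma^3$ in time $\tO(qh+R+N)$.
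\end{lemma}

\subsection{Evaluate the Characteristic Function on Average}\label{sec:avg}

We prove Lemma~\ref{lem:avg}. Adding a constant to $X$ multiplies $\phi_X$ by a known phase. We may therefore drop $x_0$ and shift each $X_k$ so that $0$ is a median. Weighted selection does this in time $O(qn)$. The differences $D_k:=X_k-X_k'$ are unchanged, so $\sum_k\E\kappa(D_k)\le8$ by \eqref{eq:kappa}. Since $0$ is a median,
\begin{equation}\label{eq:sym}
  \Pr[|X_k|\ge x]\le2\Pr[|D_k|\ge x]\qquad\text{for all }x>0.
\end{equation}
Let $\Theta:=N\tau$ be the largest frequency. Write $\phi_k=\phi_{X_k}$, $\psi_k=\psi_{X_k}$ and $\Psi=\sum_k\psi_k$, so that $|\phi_X|\le e^{-\Psi/2}$. Put
\[
  u_k:=\E\sq{\Theta X_k},\qquad v_k:=\E\kappa(X_k),\qquad \Lambda:=1+\sum_ku_k,\qquad \beta:=\tau\sqrt\Lambda.
\]
By \eqref{eq:sym}, $\sum_kv_k\le16$. We first show that if $\Lambda$ is large, then few frequencies matter.

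\begin{claim}\label{cl:anti}
$\frac1N\sum_{j=1}^Ne^{-\Psi(j\tau)/8}\lesssim\Lambda^{-1/2}+\tau$.
\end{claim}

\begin{proof}
We may assume $\Lambda\ge40$. Then $\Theta>1$, since otherwise $u_k\le v_k$ for all $k$. Let $\nu$ be the sum of the laws of the $D_k$, restricted to $0<|x|\le1$. As $\sum_k\Pr[|D_k|>1]\le8$, \eqref{eq:sym} gives
\[
  \Lambda':=\int\sq{\Theta x}\,d\nu(x)\ge\frac{\Lambda-1}2-8\ge\frac\Lambda4 .
\]
By \eqref{eq:psi}, $\Psi(t)\ge\int(1-\cos tx)\,d\nu(x)$. Jensen's inequality therefore gives
\[
  e^{-\Psi(t)/8}\le\int G_x(t)\,\frac{\sq{\Theta x}\,d\nu(x)}{\Lambda'},\qquad
  G_x(t):=\exp\Bigl(-\frac{\Lambda'(1-\cos tx)}{8\sq{\Theta x}}\Bigr).
\]
It suffices to bound the average of $G_x(j\tau)$ for each $x$ with $0<|x|\le1$.

The mean of $G_x$ over the interval $[0,\Theta]$ is $O(\Lambda^{-1/2})$. Indeed, if $\Theta|x|\le1$, then $G_x(t)\le\exp(-\Lambda't^2/(24\Theta^2))$ on this interval. If $\Theta|x|>1$, then $G_x$ has mean $O(\Lambda^{-1/2})$ over a period, and $[0,\Theta]$ is covered by whole periods of total length at most $\Theta+2\pi/|x|\le8\Theta$.

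The total variation of the function $G_x$ on $[0,\Theta]$ is $O(1+\Theta|x|)=O(\Theta)$. So its average over the $N$ grid points differs from its mean by $O(\Theta/N)=O(\tau)$.
\end{proof}

Let $\beta_0\le1/6$ be a small absolute constant, fixed below. If $\beta>\beta_0$, then $\Lambda^{-1/2}\lesssim\tau$, and by Claim~\ref{cl:anti} we may output $\widehat\phi_j=0$ for all $j$. From now on, assume $\beta\le\beta_0$. Then $\tau\le\beta$ and $\Lambda\le\tau^{-2}$.

Call $k$ \emph{light} if $u_k\le\beta$, and \emph{heavy} otherwise. The number $h$ of heavy coordinates is at most $n$, and also at most $\Lambda/\beta\le\tau^{-2}\le\gamma^{-6}$. For heavy $k$, define
\[
  r_k:=\max\Bigl\{\frac1\Theta,\ \frac{\sqrt{u_kv_k}}\beta,\ \frac{v_k}\tau\Bigr\},\qquad p_k:=\Pr[|X_k|>r_k].
\]
Markov's inequality and Cauchy--Schwarz give, respectively,
\begin{gather}
  p_k\le\frac{v_k}{\kappa(r_k)}\le\max\Bigl\{\frac{\beta^2}{u_k},\ \tau\Bigr\}\le\beta<u_k,\label{eq:p}\\
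  \Theta\sum_{k\text{ heavy}}r_k\le h+\Theta\Bigl(\frac{4\sqrt\Lambda}\beta+\frac{16}\tau\Bigr)=h+20N.\label{eq:r}
\end{gather}
We now replace each $X_k$ by a bounded \emph{core} plus an independent compound Poisson variable.

\begin{claim}[Decoupling]\label{cl:dec}
For each $k$, one can compute in time $O(q)$ the law of a variable $C_k$ and a finite measure $\lambda_k$, with at most $q$ atoms each, such that
\[
  \tilde\phi_k(t):=\phi_{C_k}(t)\exp\int(e^{\iu tx}-1)\,d\lambda_k(x)
\]
has the following properties for $|t|\le\Theta$.
\begin{enumerate}
\item If $k$ is light, then $C_k$ is constant and $|\tilde\phi_k-\phi_k|\le3u_k\psi_k$. Moreover $\lambda_k=\lambda_k^0+\lambda_k^1$, where $\lambda_k^1$ has mass at most $u_k$, and $\lambda^0_k$ is supported on $|x|\le2/\Theta$ with $\int\Theta^2x^2d\lambda_k^0\le u_k$.
\item If $k$ is heavy, then $|C_k|\le r_k$, the mass of $\lambda_k$ is $p_k$, and
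$|\tilde\phi_k-\phi_k|\lesssim\min\{p_k,\sqrt{p_k\psi_k}\}\,\sqrt{u_k\psi_k}$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $k$ and $t$. Within this proof we drop the subscript $k$, so $X$ means $X_k$.

\emph{An estimate for $u\le1/6$.}
Let $A$ be the event $|X|\le1/\Theta$, so that $\Pr[A^c]\le u$. Put
\[
  a:=\E[X\mid A],\qquad U:=X-a,\qquad z:=\E[e^{\iu tU}-1],\qquad y:=-\re z=\tfrac12\E|e^{\iu tU}-1|^2 .
\]
Then $\phi=e^{\iu ta}(1+z)$. On $A$ we have $|\Theta U|\le2$, and $\E[\Theta^2U^2\one_A]\le\E[\Theta^2X^2\one_A]\le u$. Hence $V:=\E[t^2U^2\one_A]$ is at most $u$, and it is also at most $3\E[1-\cos tU]=3y$. Because $\E[U\one_A]=0$, the event $A$ contributes at most $V/2\le\frac12\sqrt{3uy}$ to $|z|$. By Cauchy--Schwarz, $A^c$ contributes at most $\sqrt{2uy}$. Thus $|z|^2\le6uy\le y$. Since $\psi=1-|1+z|^2=2y-|z|^2$, we conclude that
\begin{equation}\label{eq:z}
  y\le\psi,\qquad |z|^2\le6u\psi .
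\end{equation}

\emph{Light coordinates.}
Take $C=a$, and let $\lambda$ be the law of $U$. Let $\lambda^0$ and $\lambda^1$ be its parts on $A$ and on $A^c$. Then $|\tilde\phi-\phi|=|e^z-1-z|\le3u\psi$.

\emph{Heavy coordinates with $u\le1/6$.}
Let $C=X$ if $|X|\le r$, and $C=a$ otherwise. Note that $|a|\le1/\Theta\le r$. Let $\lambda$ be the part of the law of $U$ on the event $|X|>r$. Write $z=z_1+z_2$ with $z_2=\int(e^{\iu tx}-1)d\lambda$. Then $\phi_C=e^{\iu ta}(1+z_1)$, and so
\[
  |\tilde\phi-\phi|=|(1+z_1)e^{z_2}-(1+z_1+z_2)|\le|z_1||z_2|+\tfrac12|z_2|^2 .
\]
By Cauchy--Schwarz and \eqref{eq:z}, $|z_2|\le\min\{2p,\sqrt{2p\psi}\}$. As $p\le u$, both $z_2$ and $z_1=z-z_2$ are $O(\sqrt{u\psi})$. This gives the stated bound.

\emph{Heavy coordinates with $u>1/6$.}
If $p=0$, take $C=X$ and $\lambda=0$. Otherwise let $C$ and $J$ have the laws of $X$ conditioned on $|X|\le r$ and on $|X|>r$. Couple them by matching their masses greedily, which uses at most $q$ pairs of values. Let $\lambda$ be $p$ times the law of $J-C$. Put $\zeta:=e^{\iu t(J-C)}-1$, so that $\tilde\phi=\phi_Ce^{p\E\zeta}$. Since $\phi=\phi_C+p\E[\zeta e^{\iu tC}]$,
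\begin{equation}\label{eq:couple}
  \phi-\phi_C\,(1+p\E\zeta)=p\E\bigl[\zeta\,(e^{\iu tC}-\phi_C)\bigr].
\end{equation}
By \eqref{eq:psi}, $\psi=(1-p)\E|e^{\iu tC}-\phi|^2+p\E|e^{\iu tJ}-\phi|^2$. As $p\le\frac12$ and $|\zeta|=|e^{\iu tJ}-e^{\iu tC}|$, this implies
\[
  \E|e^{\iu tC}-\phi_C|^2\le2\psi,\qquad p\E|\zeta|^2\le2\psi.
\]
Hence $s:=p\sqrt{\E|\zeta|^2}\le\min\{2p,\sqrt{2p\psi}\}$. Applying Cauchy--Schwarz to \eqref{eq:couple}, we get $|\tilde\phi-\phi|\le s\sqrt{2\psi}+s^2/2\lesssim s\sqrt\psi$. This is $O(s\sqrt{u\psi})$ because $u>1/6$.
\end{proof}

\paragraph{The error of decoupling.}
Let $\tilde\phi:=\prod_k\tilde\phi_k$ and $e_k:=|\tilde\phi_k-\phi_k|$. By \eqref{eq:p}, each heavy $k$ has $p_ku_k\le\beta^2$ or $p_k\le\tau$, and always $p_k\le\beta$. Claim~\ref{cl:dec} therefore gives, for every $k$ and on all of $[0,\Theta]$,
\[
  e_k\lesssim\beta\psi_k+\tau\sqrt{u_k\psi_k}\qquad\text{and}\qquad e_k\lesssim\sqrt\beta\,\psi_k .
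\]
The implied constants do not depend on $\beta_0$. Choose $\beta_0$ so small that the second bound gives $e_k\le\psi_k/4$. As $|\phi_k|\le1-\psi_k/2$, both $|\phi_k|$ and $|\tilde\phi_k|$ are then at most $e^{-\psi_k/4}$. Replacing one factor at a time, and using $\psi_k\le1$, we obtain
\[
  |\tilde\phi-\phi_X|\le\sum_ke_k\,e^{-(\Psi-\psi_k)/4}
  \lesssim\bigl(\beta\Psi+\tau\sqrt{\Lambda\Psi}\bigr)e^{-\Psi/4}\lesssim\beta e^{-\Psi/8}.
\]
By Claim~\ref{cl:anti}, the average of this over the points $j\tau$ is $O(\beta\Lambda^{-1/2}+\beta\tau)=O(\tau)$.

\paragraph{Computing $\tilde\phi$.}
It remains to compute each $\tilde\phi(j\tau)$ with error $O(\tau)$. The light cores contribute a single phase. By \eqref{eq:r} and Lemma~\ref{lem:tree}, the product over the heavy cores can be computed with error $\gamma^3\le\tau$ in time $\tO(qn+N)$. The remaining factor is $e^{K(t)}$, where
\[
  K(t):=\sum_k\int(e^{\iu tx}-1)\,d\lambda_k(x).
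\]
Since $\re K\le0$, it suffices to compute $K$ with error $O(\tau)$.

For the measures $\lambda_k^0$, replace $e^{\iu tx}$ by its Taylor polynomial of degree $d$. As $|tx|\le2$, the total error is at most $\Lambda2^d/(d+1)!$, which is below $\tau$ for some $d=O(L)$. Computing the moments and evaluating the resulting polynomial in $t$ takes time $O((qn+N)d)$. The other measures have $O(qn)$ atoms and total mass at most $\Lambda$. Lemma~\ref{lem:nufft} with $\xi=\tau/\Lambda\ge\gamma^9$ handles all of them at once in time $\tO(qn+N)$. This proves Lemma~\ref{lem:avg}. \qed

\subsection{Evaluate the Characteristic Function Pointwise}\label{sec:point}

We prove Lemma~\ref{lem:point}. For the first bound, evaluate each $\phi_{X_k}$ with error $\gamma^3/(2n)$ by Lemma~\ref{lem:nufft}, and multiply.

Now let $q$ be fixed. As before we drop $x_0$, and this time we shift each $X_k$ so that $\Pr[X_k=0]\ge1/q$. Put
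\[
  z_k:=\phi_{X_k}-1,\qquad V:=\sum_k|z_k|^2,\qquad \pi_\ell:=\sum_kz_k^\ell .
\]
By \eqref{eq:psi}, $\psi_{X_k}\ge|z_k|^2/q$, and hence $|\phi_X|\le e^{-V/(2q)}$.

The function $z_k^\ell$ expands into at most $(\ell+1)^q$ exponentials, whose coefficients have absolute sum at most $2^\ell$. The function $|z_k|^2$ expands into at most $q^2$ exponentials. Let $d=O(qL)$ and $\eta=\gamma^{O(q)}$ be chosen below. By Lemma~\ref{lem:nufft}, we can compute $V,\pi_1,\dots,\pi_d$ on the whole progression with error $\eta$ in time $(n+N)L^{O(q)}$.

Consider one point of the progression. If the computed value of $V$ is at least $6qL+1$, then $|\phi_X|\le\gamma^3$, and we output $0$. Otherwise $V\le6qL+2$. In this case consider the entire function
\[
  G(y):=\prod_k(1+yz_k)e^{-yz_k}=\sum_{\ell\ge0}G_\ell\,y^\ell .
\]
We have $\phi_X=e^{\pi_1}G(1)$ and $|e^{\pi_1}|\le1$. The inequality $|1+z|^2\le\exp(2\re z+|z|^2)$ shows that $|G(y)|\le e^{|y|^2V/2}$. Cauchy's estimate on $|y|=2$ then gives $|G_\ell|\le2^{-\ell}e^{2V}$. So for a suitable $d=O(qL)$, the number $e^{\pi_1}\sum_{\ell\le d}G_\ell$ is within $\gamma^3/2$ of $\phi_X$.

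As formal power series,
\[
  G(y)=\exp\sum_{\ell\ge2}\frac{(-1)^{\ell-1}\pi_\ell}{\ell}\,y^\ell ,
\]
so $G_0,\dots,G_d$ are obtained from $\pi_2,\dots,\pi_d$ in $O(d^2)$ operations. Using the approximate $\pi_\ell$ multiplies $G$, modulo $y^{d+1}$, by the exponential of a polynomial whose coefficients have absolute sum at most $d\eta$. This changes $\sum_{\ell\le d}G_\ell$ by at most $2e^{2V}(e^{d\eta}-1)$. The factor $e^{\pi_1}$ changes by at most $e^\eta-1$. The combined effect is $O(d\eta e^{2V})$, which is at most $\gamma^3/2$ for a suitable $\eta=\gamma^{O(q)}$. \qed

\section{Approximate TV Distance between Markov Chains}

An $n$-step Markov chain on $[q]$ is a distribution $\dP(x)=\dP_1(x_1)\prod_{k=2}^n\dP_{k|k-1}(x_k|x_{k-1})$ on $[q]^n$. The input lists the initial distribution and the transition matrices of both chains.

\begin{theorem}\label{thm:markov}
For two $n$-step Markov chains on $[q]$ and $\eps\in(0,\frac12]$, a deterministic algorithm decides in time $O(q^2n)$ whether $\Delta=0$. If $\Delta>0$, it computes $\widehat\Delta\in[(1-\eps)\Delta,\Delta]$ in time $O(q^2n\,\eps^{-1/2-o(1)}\log\frac2\Delta)$.
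\end{theorem}

The algorithm accesses the distributions only through their \emph{Hellinger transform}. For $a,b>0$ let $h_t(a,b):=a^{(1+\iu t)/2}\,b^{(1-\iu t)/2}$, and let $h_t(a,b):=0$ if $ab=0$. The transform is
\[
  H(t):=\sum_\omega h_t\bigl(\dP(\omega),\dQ(\omega)\bigr)=\rho\,\phi_S(t).
\]

\begin{lemma}[Reduction]\label{lem:reduction}
For any two distributions on a finite set with $\Delta>0$, one can deterministically compute $\widehat\Delta\in[(1-\eps)\Delta,\Delta]$ with $O(\eps^{-1/2-o(1)}\log\frac2\Delta)$ evaluations of $H$ and as many further operations.
\end{lemma}

\begin{proof}
Compute $\rho=H(0)$. For every scale $T$ with
\[
  \frac1{2\sqrt L}\le T\le\frac1{\gamma(1-\rho)},
\]
run Algorithm~\ref{alg:period} on $Z=TS$ with $\xi=0$, and call the result $\widehat\cG_T$. Put $\Delta':=1-\rho+\rho\sum_Tw_T\widehat\cG_T$. Since $1-\rho\ge\Delta^2/2$, there are $O(L^2\log\frac2\Delta)$ such scales, which gives the stated cost.

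The smaller scales have $w_T\le\gamma/(LT)$, so by \eqref{eq:geo} they contribute at most $4\gamma\E|S|$ to $\sum_Tw_T\cG(TS)$. The larger scales contribute at most $2\gamma(1-\rho)$. By Lemma~\ref{lem:sparse} and \eqref{eq:budget}, the total error on the scales that are used is $O(L\gamma\E|S|)$. Lemma~\ref{lem:scales} and Proposition~\ref{prop:ratio} now give
\[
  |\Delta'-\Delta|\lesssim L\gamma\rho\E|S|+\gamma(1-\rho)\lesssim L\gamma\Delta,
\]
which is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
We have $h_t(aa',bb')=h_t(a,b)\,h_t(a',b')$. Therefore $H(t)=v^{\mathsf T}K_2\cdots K_n\one$, where $\one$ is the all-ones vector and
\[
  v(x)=h_t\bigl(\dP_1(x),\dQ_1(x)\bigr),\qquad K_k(x,y)=h_t\bigl(\dP_{k|k-1}(y|x),\dQ_{k|k-1}(y|x)\bigr).
\]
One evaluation thus takes time $O(q^2n)$. We have $\Delta=0$ exactly when $H(0)=1$, and otherwise we apply Lemma~\ref{lem:reduction}.
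\end{proof}

\begin{corollary}\label{cor:tw}
Suppose that we are given a tree decomposition with $n$ bags, each containing at most $w$ variables with domain $[q]$. Let $\dP\ne\dQ$ each be proportional to a product of given nonnegative tables, one per bag. Then $\widehat\Delta\in[(1-\eps)\Delta,\Delta]$ can be computed deterministically in time $O(nwq^{w}\eps^{-1/2-o(1)}\log\frac2\Delta)$.
\end{corollary}

\begin{proof}
Dynamic programming over the tree sums any product of such tables, with complex entries allowed, in time $O(nwq^w)$. Use it first to find the two normalizing constants, and absorb each into one table. Then $H(t)$ is the sum of the product of the tables obtained by applying $h_t$ entrywise to the two tables of each bag. Apply Lemma~\ref{lem:reduction}.
\end{proof}

\appendix
\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
\emph{The scale.}
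Let $Y_k:=S_k-\E S_k$. These are not all zero, so the function $s\mapsto\sum_k\E\kappa(Y_k/s)$ decreases continuously and strictly from $\infty$ to $0$. Let $\sigma_0$ be the point where it equals $1$, and put $\sigma:=\sigma_0+|\E S|$.

Between consecutive members of the list of at most $qn$ values of the $|Y_k|$, the function has the form $c_1/s+c_2/s^2$. To find the piece that contains $\sigma_0$, evaluate the function at the median of the values whose position relative to $\sigma_0$ is still unknown. This decides half of them, and their contributions are added to $c_1$ or $c_2$. With linear-time selection, the whole search takes time $O(qn)$. A quadratic equation then gives $\sigma_0$.

We show that $\sigma_0\lesssim\E|S|$, which implies $\sigma\lesssim\E|S|$. Let $D_k:=(Y_k-Y_k')/\sigma_0$ and $D:=\sum_kD_k$. The function that equals $x^2$ for $|x|\le1$ and $2|x|-1$ elsewhere is convex and lies between $\kappa$ and $2\kappa$. So Jensen's inequality and \eqref{eq:kappa} give $\frac12\le\sum_k\E\kappa(D_k)\le8$. Let $\Psi(t):=\sum_k\E[1-\cos tD_k]$. Then $\phi_D\le e^{-\Psi}$ by \eqref{eq:psi}. On $[0,1]$ we have $\Psi\le2\sum_k\E\kappa(D_k)\le16$, and hence $1-\phi_D\gtrsim\Psi$. Therefore
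\[
  \frac{2\E|S|}{\sigma_0}\ge\E|D|=\frac2\pi\int_0^\infty\frac{1-\phi_D(t)}{t^2}\,dt
  \gtrsim\int_0^1\frac{\Psi(t)}{t^2}\,dt\ge\frac13\sum_k\E\kappa(D_k)\ge\frac16 .
\]

\emph{The truncation.}
Define
\[
  X_k:=\frac{Y_k}\sigma\one[|Y_k|\le\sigma/\gamma],\qquad B_k:=Y_k-\sigma X_k,\qquad x_0:=\frac{\E S}\sigma,\qquad b:=\sum_k\E f(B_k).
\]
Then $S=\sigma X+\sum_kB_k$. From $\sum_k\E\kappa(Y_k/\sigma)\le1$ we get
\[
  \sum_k\E\kappa(X_k)\le1,\qquad \sum_k\E X_k^2\le\frac1\gamma,\qquad \sum_k\E|B_k|\le\sigma,\qquad \sum_k\Pr[B_k\ne0]\le\gamma .
\]
Let $\bar X_k:=X_k\one[|X_k|\le1]$. Each of the sums $\sum_k\E\bar X_k^2$, $\sum_k\E|X_k-\bar X_k|$ and $\sum_k|\E\bar X_k|$ is at most $1$, the last one because $\E Y_k=0$. Together with $|x_0|\le1$, this gives $\E|X|\le4$. The same argument gives $\E|X-X_k|\le4$ for each $k$. It also follows that $\E X^2\le16+1/\gamma$.

Finally, consider $f(S)-f(\sigma X)-\sum_\ell f(B_\ell)$. It vanishes if all $B_k$ are zero. Suppose that $B_k\ne0$, so that $X_k=0$, and put
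\[
  V_k:=\sigma|X-X_k|+\sum_{\ell\ne k}|B_\ell|.
\]
Since $f$ is $1$-Lipschitz and $f(0)=0$, both $|f(S)-f(B_k)|$ and $f(\sigma X)+\sum_{\ell\ne k}f(B_\ell)$ are at most $V_k$. The variable $V_k$ is independent of $B_k$ and has mean at most $5\sigma$. Hence
\[
  |\E f(S)-\E f(\sigma X)-b|\le2\sum_k\Pr[B_k\ne0]\,\E V_k\le10\gamma\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nufft}]
Let the progression be $t_0+j\tau$ with $0\le j<N$, and absorb $e^{\iu t_0x_a}$ into $c_a$. Choose a power of two $N'\in[4N,8N)$. Write $\tau x_a=2\pi(b_a+\vartheta_a)/N'$ with $b_a\in\dZ$ and $|\vartheta_a|\le\frac12$. Then
\[
  \sum_ac_ae^{\iu j\tau x_a}=\sum_{\ell\ge0}\frac{(2\pi\iu j/N')^\ell}{\ell!}\sum_ac_a\vartheta_a^\ell\,e^{2\pi\iu jb_a/N'}.
\]
As $|2\pi j\vartheta_a/N'|<1$, the first $O(\log(1/\xi))$ values of $\ell$ suffice. For each $\ell$, group the terms by $b_a\bmod N'$. One fast Fourier transform of length $N'$ then gives the inner sum for all $j$.
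\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Place the variables at the leaves of a balanced binary tree. As $h\le R$, its depth is $D=O(L)$. For a node $v$, let $c_v$ be the product of the $\phi_{C_k}$ below $v$, and let $r_v$ be the sum of their $r_k$. Then $c_v$ is the characteristic function of a variable bounded by $r_v$, so its $d$-th derivative is bounded by $r_v^d$. We take $d=L^2$.

Cut $[0,\Theta]$ into $\lceil\Theta r_v\rceil$ equal intervals. The node $v$ stores approximate values of $c_v$ at the $d$ Chebyshev points of each interval. A value at any other point is obtained by polynomial interpolation within its interval, in time $O(d^2)$. The intervals have length at most $1/r_v$, so interpolation from exact values has error at most $2/d!$. Errors in the stored values are amplified by at most the Lebesgue constant of the Chebyshev points, which is at most $1+\frac2\pi\ln d\le d$. Thus stored values with error $\eta\ge2^{-d}$ give interpolated values with error at most $2d\eta$.

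At a leaf, the stored points form $d$ progressions, and Lemma~\ref{lem:nufft} provides the values with error $2^{-d}$. At an internal node, we interpolate both children at the points of the node and multiply. This turns an error $\eta\le1/(2d)$ into an error of at most $6d\eta$. The values interpolated at the root therefore have error at most $(6d)^{D+1}2^{-d}$, which is below $\gamma^3$ because $\gamma$ is small.

The leaves cost $\tO(qh+R)$ in total. Each level has at most $2R$ intervals and costs $\tO(R)$. The final evaluations cost $\tO(N)$.
\end{proof}

\end{document}
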